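# The Decidability Border for Causal-Memory Control of Multiparty Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distributed controllers with causal memory, viewing them as labellings of the pointed traces of a network. We prove that the existence of a terminating controller is decidable over a communication graph if and only if every block of the graph has at most four vertices. In particular, the problem is undecidable for a ring of five participants.

## 1. Introduction

A multiparty protocol is carried out by participants that run concurrently and see only part of the execution. Session types [8] obtain the local behaviours by projecting a global description. Controller synthesis starts from the other end. The participants are given as a finite-state *plant*, some of whose actions cannot be prevented. One looks for local rules that restrict the remaining actions so that every execution ends well.

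Whether such rules can be computed depends on what the participants know. If each sees only its own inputs, synthesis is undecidable for very simple architectures [13]. Under *causal memory*, participants that synchronise share all their knowledge. This assumption led to decision procedures for series-parallel alphabets [4], connectedly communicating processes [10], acyclic communication graphs [5, 11] and plants with four participants [6]. Gimbert [7] then proved the general problem undecidable, using six participants. To our knowledge, the case of five participants has remained open, including the ring of five singled out in [6], and so has the classification of communication graphs.

In this paper we settle both questions. We use terminology from the event structure semantics of Castellani, Dezani-Ciancaglini and Giannini [1]. There, an event of a protocol is a *pointed trace* up to permutation, namely a communication together with its causes, and an execution is a compatible set of such events. A controller with causal memory takes one decision for each event of this kind. The decision is therefore shared by all executions containing the event, including executions that conflict with one another.

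We show that on a ring of five this sharing suffices to enforce a tiling of the quarter plane. The same happens in every graph that has a block, that is, a maximal connected subgraph without a cut vertex, with at least five vertices. In all other graphs, decisions can be moved from later events to earlier ones until the executions have a computable length, and the problem is decidable.

Section 2 presents plants and controllers. Section 3 studies a labelling problem for pointed traces, which Section 4 turns into a control problem. Section 5 treats graphs with small blocks, and Section 6 assembles the classification. Section 7 compares it with earlier work. Three routine proofs are left to the Appendix.

## 2. Plants and Controllers

We fix finite sets $P$ of *participants* and $\Sigma$ of *actions*. Each action $\alpha$ has a non-empty set of participants $\mathsf{part}(\alpha)$. Two actions are *independent* if these sets are disjoint.

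**Definition 2.1 (Traces and g-events).** A *trace* is a word over $\Sigma$ taken up to swaps of adjacent independent actions. Its *events* are its occurrences of actions. They carry the least partial order that orders events with a common participant as in the word. A trace is *pointed* if it has exactly one maximal event. Following [1], we call pointed traces *g-events*.

Traces form a cancellative monoid with unit $\epsilon$, and the prefixes of a trace correspond bijectively to its downward-closed sets of events [3]. We use the following notation.

- The *past* ${\downarrow}e$ of an event $e$ is the g-event formed by the events $f\le e$.
- $\gamma^-$ is the g-event $\gamma$ without its maximal event.
- $\max(z)$ is the set of actions of the maximal events of $z$.
- $\mathsf{view}_p(z)$ is the past of the last event of $p$ in $z$, or $\epsilon$ if there is none.
- For $Z\subseteq P$, a *$Z$-trace* is a trace involving only participants in $Z$.

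**Definition 2.2 (Plant).** A *plant* gives each participant $p$ a finite set $Q_p$ of states, an initial state and a set of final states. It gives each action $\alpha$ a partial map from $\prod_{p\in\mathsf{part}(\alpha)}Q_p$ to itself, and declares $\alpha$ *controllable* or *uncontrollable*. A *play* is a trace that can be executed from the initial states.

The plant is *over* a graph $G$ with vertex set $P$ if every $\mathsf{part}(\alpha)$ is a clique of $G$. It is *binary* if every action has exactly two participants.

**Definition 2.3 (Controller).** A *controller* $\sigma$ gives, for each participant $p$ and trace $z$, a set of actions $\sigma_p(z)$ containing all the uncontrollable ones. The *$\sigma$-plays* are generated from $\epsilon$ by the following rule: if $z$ is a $\sigma$-play, $z\alpha$ is a play, and $\alpha\in\sigma_p(\mathsf{view}_p(z))$ for all $p\in\mathsf{part}(\alpha)$, then $z\alpha$ is a $\sigma$-play.

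The *situation* of $p$ after $z$ consists of its state and the set $\sigma_p(\mathsf{view}_p(z))$. The situations after $z$ determine which actions extend $z$.

Whether an event is permitted depends only on its past. Hence prefixes of $\sigma$-plays are $\sigma$-plays. For the same reason we have the *diamond property*: if $zu$ and $zw$ are $\sigma$-plays and $u,w$ have no common participant, then $zuw$ is a $\sigma$-play. A participant absent from $w$ then has the same situation after $zuw$ as after $zu$, and symmetrically.

**Definition 2.4 (Objectives).** A controller $\sigma$ is *deadlock-free* if every $\sigma$-play with no extension leaves all participants in final states. It is *terminating* if, moreover, there are finitely many $\sigma$-plays.

Termination is the objective considered in [6, 7]. We shall need one classical result.

**Theorem 2.5 (Zielonka [16], Thomas [15]).** *From a monadic second-order (MSO) sentence about the labelled partial orders of traces, one can compute finite sets of local states, initial states, total transition maps as in Definition 2.2, and a set of accepting global states, such that a trace leads to an accepting state if and only if it satisfies the sentence.*

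## 3. Labellings of Global Events

In this section we forget plants and attach colours directly to g-events. Section 3.1 defines the resulting problem, Section 3.2 finds a grid among the traces, and Section 3.3 forces a labelling to tile it.

### 3.1. Labelling Problems

Fix $n\ge5$. The alphabet is $\mathbb Z_n$, and the letter $i$ is independent exactly of $i-1$ and $i+1$. Participants realising this relation will be chosen in Section 4. For every trace $z$ and letter $k$,

$$\max(zk)=\{k\}\cup\big(\max(z)\cap\{k-1,k+1\}\big).\tag{1}$$

If $z\neq\epsilon$, then $\max(z)$ has the form $\{i\}$ or $\{i,i+1\}$.

**Definition 3.1 (Labelling problem).** A *labelling problem* consists of a finite non-empty set $C$ of colours, a subset of *stop colours*, and an MSO sentence defining the *bad* traces over $\mathbb Z_n\times C$. Colours do not affect independence.

A *labelling* $\lambda$ maps g-events to colours. It turns a trace $z$ into the coloured trace $z^\lambda$ in which each event $e$ has colour $\lambda({\downarrow}e)$. The trace $z$ is *reachable* if all its events with a stop colour are maximal. The labelling is *valid* if $z^\lambda$ is bad for no reachable $z$. It is *finite* if only finitely many traces are reachable.

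### 3.2. A Grid among the Traces

Let $\rho_m$ be the prefix of length $m$ of the word $0202\cdots$.

**Definition 3.2 (Coordinates and twins).** An event is a *spine event* if its past is some $\rho_m$. The *coordinates* of $z$ are the number $X(z)$ of its spine events and the number $Y(z)$ of its other events. The traces $yi$ and $y(i+1)$ are *twins* if neither of the two events added to $y$ is a spine event.

Twins have the same coordinates. Every trace $z$ can be written as $\rho_{X(z)}w$. The event added in $zk$ is a spine event exactly when $k$ is the last letter of $\rho_{X(z)+1}$ and all letters of $w$ are independent of $k$.

**Definition 3.3 (Reduced trace).** A trace $z$ is *reduced* if the trace $1z$ has no factor of the form $ii$. We write $\mathcal R(X,Y)$ for the set of reduced traces with coordinates $(X,Y)$.

**Lemma 3.4 (Extension).** *Prefixes of reduced traces are reduced. If $z$ is reduced, then $zk$ is reduced if and only if $k\notin\max(1z)$.*

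Note that $\max(z)\subseteq\max(1z)$. The next lemma is what allows a colour to be passed among all reduced traces with given coordinates.

**Lemma 3.5 (Connectivity).** *Any two traces of $\mathcal R(X,Y)$ are linked by a sequence in $\mathcal R(X,Y)$ whose consecutive members are twins.*

**Proof.** We use induction on $Y$. The only trace with coordinates $(X,0)$ is $\rho_X$.

Call *children* of $z\in\mathcal R(X,Y)$ the traces $zk$ that lie in $\mathcal R(X,Y+1)$. Every trace $\rho_Xw$ of $\mathcal R(X,Y+1)$ is a child, as we see by deleting a maximal event of $w$. It therefore suffices to prove two facts.

*The children of $z=\rho_Xw$ are linked.* By Lemma 3.4, the letters $k$ with $zk$ reduced form an arc of the cycle $\mathbb Z_n$, namely the complement of $\max(1z)$. At most one letter $k$ adds a spine event. For that letter, $\max(1z)$ contains a neighbour of $k$: the letter $1$ if $w=\epsilon$, and a maximal letter of $w$ otherwise. So if $k$ belongs to the arc, it is one of its ends. The letters giving children thus form an arc, and consecutive ones give twins.

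*Twins $yi$ and $y(i+1)$ of $\mathcal R(X,Y)$ have a common child.* Since $i+1\notin\max(1y)$, the trace $yi(i+1)=y(i+1)i$ is reduced by (1) and Lemma 3.4. Its two new events have the same pasts as in the twins, so neither is a spine event. ∎

**Lemma 3.6 (Grid edges).** *For all $X,Y$ there are a pointed or empty trace $z\in\mathcal R(X,Y)$ and letters $k,k'$ with $zk\in\mathcal R(X+1,Y)$ and $zk'\in\mathcal R(X,Y+1)$.*

**Proof.** Let $(k,h)=(0,n-1)$ if $X$ is even, and $(k,h)=(2,3)$ if $X$ is odd. Let $w$ be the prefix of length $Y$ of $h1h1\cdots$, let $k'$ be the next letter of this word, and put $z=\rho_Xw$.

As $n\ge5$, consecutive letters of $z$ are dependent, so $z$ is pointed or empty. By (1), $\max(1\rho_X)$ is $\{1\}$ for $X=0$, $\{0,1\}$ for odd $X$, and $\{1,2\}$ for even $X>0$. As the letters of $w$ are appended, this set becomes alternately $\{h\}$ and $\{1\}$. Lemma 3.4 now shows that $z$, $zk$ and $zk'$ are reduced.

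The letters $h$ and $1$ differ from $0$ and $2$, and are independent of $k$. This gives the stated coordinates. ∎

### 3.3. Labellings and Tilings

**Definition 3.7 (Tiling system).** A *tiling system* consists of a finite set $T$ of tiles, relations $H,V\subseteq T^2$, an origin tile $t_0$ and a set of *stop tiles*. A *tiling* of $\mathbb N^2$, or of the triangle $\Delta_N=\{(X,Y)\in\mathbb N^2: X+Y\le N\}$, is a map $t$ into $T$ with $t(0,0)=t_0$ such that

$$(t(X,Y),t(X+1,Y))\in H\quad\text{and}\quad(t(X,Y),t(X,Y+1))\in V$$

whenever the points concerned are in its domain.

**Lemma 3.8 (Machines as tilings).** *From a Turing machine $M$, run on the blank tape, one can compute tiling systems $\mathcal T_1$ and $\mathcal T_2$, the second without stop tiles, such that:*

1. *if $M$ halts, then $\mathcal T_1$ has a tiling of $\mathbb N^2$ with stop tiles at all but finitely many points;*
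2. *if a $\mathcal T_1$-tiling of some triangle contains a stop tile, then $M$ halts;*
3. *if $M$ does not halt, then $\mathcal T_2$ tiles $\mathbb N^2$, and otherwise it fails to tile some triangle.*

We would like to place a tile on every trace, but only pointed traces receive colours. We therefore let each g-event speak both for itself and for its strict past.

**Definition 3.9 (Labelling problem of a tiling system).** The colours are the pairs $(t,t')\in T^2$. Such a pair is a stop colour if $t$ is a stop tile. In a coloured trace, an event $e$ of colour $(t,t')$ *reports* $t$ for the prefix ${\downarrow}e$ and $t'$ for the prefix $({\downarrow}e)^-$. The trace is bad if one of the following holds:

- (B1) a tile other than $t_0$ is reported for $\epsilon$;
- (B2) two different tiles are reported for the same prefix, or for twin prefixes;
- (B3) tiles $t$ and $t'$ are reported for prefixes $z$ and $zk$, and $(t,t')$ is not in $H$ if the added event is a spine event, or not in $V$ if it is not.

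These conditions are MSO-expressible. Indeed, prefixes are downward-closed sets, and an event is a spine event when its past uses only the letters $0$ and $2$, starts with $0$ and alternates.

**Example 3.10.** For $n=5$, the traces $31$ and $32$ are twins. The second is not pointed, but the g-event $320$ reports for it. The g-events $31$ and $320$ are both prefixes of $3120$, so (B2) compares their reports.

**Lemma 3.11 (From tilings to labellings).** *A tiling $t$ of $\mathbb N^2$ yields a valid labelling. This labelling is finite if $t$ has stop tiles at all but finitely many points.*

**Proof.** Write $t[z]$ for $t(X(z),Y(z))$ and put $\lambda(\gamma)=(t[\gamma],t[\gamma^-])$. Every report for $z$ equals $t[z]$, so none of (B1)–(B3) can hold.

Under the additional hypothesis, there is $N$ such that all g-events of length at least $N$ have stop colours. The events with a given letter are totally ordered, so a reachable trace has at most $N$ of them. ∎

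**Lemma 3.12 (From labellings to tilings).** *Let $\lambda$ be valid, and suppose that no reduced g-event of length less than $N$ has a stop colour. Then there is a tiling $t$ of $\Delta_N$ such that the first component of $\lambda(\gamma)$ is $t(X(\gamma),Y(\gamma))$ for every reduced g-event $\gamma$ of length at most $N$.*

**Proof.** Call a trace *clear* if none of its events has a stop colour. A reduced trace is clear if its length is less than $N$, or if its length is $N$ and it is not pointed. If $z$ is clear, then $zj$ and $zj(j+1)$ are reachable for every $j$.

We first define a tile $F(z)$ for each reduced $z$ of length at most $N$. If $z$ is pointed, $F(z)$ is the first component of $\lambda(z)$. Otherwise, let $J(z)$ be the set of letters $j$ for which $zj$ is pointed. By (1),

$$J(\epsilon)=\mathbb Z_n,\qquad J(z)=\mathbb Z_n\setminus\{i-1,i,i+1,i+2\}\ \text{ if }\max(z)=\{i,i+1\}.$$

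The latter set is a non-empty arc, because $n\ge5$. If $j,j+1\in J(z)$, then the g-events $zj$ and $z(j+1)$ are prefixes of the reachable trace $zj(j+1)$. By (B2) they report the same tile for $z$. Hence all $zj$ with $j\in J(z)$ report the same tile, which we take as $F(z)$. By (B1), $F(\epsilon)=t_0$.

Next we show that $F(yi)=F(y(i+1))$ for reduced twins of length at most $N$. Note that $i,i+1\notin\max(y)$. There are three cases.

- *Both twins are pointed.* Apply (B2) to the reachable trace $yi(i+1)$.
- *$z=y(i+1)$ is not pointed.* Then $i+2\in\max(y)$ and $\max(z)=\{i+1,i+2\}$. The letters $i-1$ and $i+2$ are distinct and dependent, so $i-1\notin\max(y)$ and $yi$ is pointed. Moreover $z$ is clear and $i-1\in J(z)$. The reachable trace $z(i-1)i=yi(i+1)(i-1)$ has both $z(i-1)$ and $yi$ as prefixes. These report $F(z)$ and $F(yi)$, which are equal by (B2).
- *$yi$ is not pointed.* This is symmetric, using the trace $yi(i+1)(i+2)$.

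By Lemmas 3.5 and 3.6, $F$ takes a single value $t(X,Y)$ on $\mathcal R(X,Y)$ for every $(X,Y)\in\Delta_N$.

Finally, let $X+Y<N$ and take $z,k,k'$ from Lemma 3.6. Put $x=zk$ if $zk$ is pointed, and $x=zkj$ with $j\in J(zk)$ otherwise. Then $x$ is reachable and its maximal event reports $F(zk)$ for $zk$. It also contains a report of $F(z)$ for $z$, made by the maximal event of $z$, or by the event $k$ if $z=\epsilon$. Thus (B3) gives $(t(X,Y),t(X+1,Y))\in H$. The same argument with $k'$ gives the condition for $V$. ∎

## 4. From Labellings to Controllers

We now implement a labelling problem by a binary plant. The environment chooses the letters, the controller chooses the colours, and a final inspection tests the result. We begin by placing the letters in the graph.

**Definition 4.1 (Layout).** A *layout* of $\mathbb Z_n$ in $G$ is a family of paths $\Pi_i$ of $G$, for $i\in\mathbb Z_n$, each with at least one edge, such that:

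1. $\Pi_i$ and $\Pi_j$ are vertex-disjoint exactly when $j=i\pm1$;
2. the union $G_0$ of the paths has a Hamiltonian path.

**Example 4.2.** Cut a cycle of length at least five into consecutive arcs $A_0,\dots,A_4$, neighbouring arcs sharing an endpoint. Then $\Pi_i=A_{2i\bmod5}$ is a layout of $\mathbb Z_5$. On the ring of five, each path is a single edge.

In $K_{2,3}$, with sides $\{p,q\}$ and $\{r_1,r_2,r_3\}$, the edges
$$pr_1,\quad qr_2,\quad pr_3,\quad qr_1,\quad pr_2,\quad qr_3$$
form, in this order, a layout of $\mathbb Z_6$. A Hamiltonian path is $r_1pr_2qr_3$.

**Lemma 4.3.** *A block with at least five vertices contains a cycle of length at least five or a copy of $K_{2,3}$. Hence it admits a layout of $\mathbb Z_5$ or of $\mathbb Z_6$.*

Fix a layout and a labelling problem. Give the letter $(i,c)$ the vertices of $\Pi_i$ as participants, and let $\mathcal A$ be the automaton for the bad traces provided by Theorem 2.5.

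**Definition 4.4 (Plant of a labelling problem).** Each vertex of $G_0$ stores a local state of $\mathcal A$ and is initially *free*. The other vertices have a single state and no actions. There are three kinds of activity.

1. *Rounds.* Let $\Pi_i=q_0\cdots q_m$. A round of $i$ is a sequence
$$\mathsf{req}_{i,1}\cdots\mathsf{req}_{i,m}\ \ \mathsf{col}_{i,c}\ \ \mathsf{rel}_{i,m-1}\cdots\mathsf{rel}_{i,1}.$$
The actions $\mathsf{req}_{i,k}$ and $\mathsf{rel}_{i,k}$ involve $q_{k-1}$ and $q_k$. The *colour action* $\mathsf{col}_{i,c}$ involves $q_{m-1}$ and $q_m$.

   A participant must be free to enter a round, and can then only perform its next action in that round. The requests carry the local states of $\mathcal A$ along the path. After the last request, $q_{m-1}$ and $q_m$ are *waiting*. The colour action applies the transition of $\mathcal A$ for $(i,c)$, and the releases carry $c$ and the new local states back. After its last action in the round, a participant is *retired* if $c$ is a stop colour, and free otherwise.

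2. *Quitting.* Two free participants adjacent in $G_0$ may both retire.

3. *Inspection.* A sequence of actions, one per edge of a fixed Hamiltonian path of $G_0$, collects the local states of $\mathcal A$. A participant may enter the inspection when it is free or retired, and never leaves it. The last participant *fails* if the collected global state is accepting.

Only colour actions are controllable. All states are final except the waiting and failed ones.

This is a computable, finite, binary plant over $G$. Its colour events are ordered as the letters they represent.

**Lemma 4.5 (Order of colour events).** *The colour events of a play $u$ form a well-defined trace $\mathsf{col}(u)$ over $\mathbb Z_n\times C$. They are ordered in $u$ exactly as in $\mathsf{col}(u)$.*

**Proof.** If the paths of two rounds with colour events share a participant, it leaves one round before entering the other. It enters a round before the colour event, and leaves at or after that event. So colour events with dependent letters are ordered in $u$, and $\mathsf{col}(u)$ is well defined.

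Conversely, consider a chain of events of $u$ between two colour events, in which consecutive events share a participant. It contains no quitting or inspection event, since only inspection events lie above those. It passes from one round to another only through a participant that has left the first. Hence all rounds on the chain have colour events, and consecutive ones are dependent and occur in that order. ∎

**Proposition 4.6.** *The plant has a deadlock-free controller if and only if there is a valid labelling. It has a terminating controller if and only if there is a valid finite labelling.*

**Proof.** *From a labelling $\lambda$ to a controller.* The two waiting participants of a round of $i$ have the same view $v$. Let $\gamma$ be $\mathsf{col}(v)$ with its colours erased, followed by $i$. By Lemma 4.5, $\gamma$ is pointed, and it will be the past of the pending colour event. Both participants allow $\mathsf{col}_{i,\lambda(\gamma)}$ and no other colour action.

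For every resulting $\sigma$-play $u$ we have $\mathsf{col}(u)=z^\lambda$ for some $z$. This $z$ is reachable, because participants leave a round with a stop colour only as retired.

If $u$ has no extension, nobody is waiting. If the inspection is complete, each participant entered it after leaving all its rounds. The collected state is then the state of $\mathcal A$ after $z^\lambda$, which is not accepting. So $\sigma$ is deadlock-free.

If $\lambda$ is finite, the number of colour events in a $\sigma$-play is bounded. So are the numbers of unfinished rounds, quitting events and inspection events. Hence $\sigma$ is terminating.

*From a deadlock-free controller $\sigma$ to a labelling.* Write $\mathsf{req}_i$ for the sequence of requests of a round of $i$. Let $\langle z\rangle$ be obtained from $z^\lambda$ by replacing each event with a complete round. This is well defined, since rounds of independent letters commute. By induction on length, we define $\lambda$ and prove that $\langle z\rangle$ is a $\sigma$-play for every reachable $z$.

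Let $\gamma=\gamma^-i$ be pointed. If an event of $\gamma^-$ has a stop colour, choose $\lambda(\gamma)$ arbitrarily. Otherwise $u=\langle\gamma^-\rangle\mathsf{req}_i$ is a $\sigma$-play. We claim that some $\mathsf{col}_{i,c}$ extends it.

If not, the two waiting participants remain blocked in every extension of $u$, because their views cannot change. Perform quitting actions while possible. No new round can then start. Now perform inspection actions while possible. We reach a $\sigma$-play with no extension and with waiting participants, a contradiction. So we may choose such a $c$ as $\lambda(\gamma)$.

Now let $z=yi$ be reachable, and let $\gamma$ be the past of its added event. Then $y$ is reachable, no event of $\gamma^-$ has a stop colour, and all participants of $\Pi_i$ are free after $\langle y\rangle$. Moreover $y=\gamma^-y'$, where every letter of $y'$ is independent of $i$. By the diamond property, the round of $i$ with colour $\lambda(\gamma)$ extends $\langle y\rangle$. This completes the induction.

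For reachable $z$, the play $\langle z\rangle$ followed by the inspection is a $\sigma$-play with no extension. Nobody fails in it, so $z^\lambda$ is not bad. Finally, if there are finitely many $\sigma$-plays, then there are finitely many reachable traces. ∎

## 5. Networks with Small Blocks

In this section every block of $G$ has at most four vertices. We first split the graph into regions. We then show that a controller which repeats itself within a region can be shortened, and deduce a bound on the length of plays.

### 5.1. Regions and Profiles

By adding bridges we may assume $G$ connected. Choose a root. Let $S(p)$ be the set of vertices whose paths to the root all contain $p$, and write $S(A)=\bigcup_{p\in A}S(p)$. For a block $B$, let $r_B$ be its vertex nearest to the root, and put $U_B=B\setminus\{r_B\}$. Thus $|U_B|\le3$.

We use these standard properties of the block decomposition.

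- Every clique lies in a block.
- The sets $S(p)$ with $p\in U_B$ are pairwise disjoint. An edge leaving such an $S(p)$ joins $p$ to another vertex of $B$.
- $S(p)\setminus\{p\}$ is the disjoint union of the sets $S(U_B)$ with $r_B=p$, and no edge joins two of these sets.

**Definition 5.1 (Region).** A *region* is a set $W=S(A)$, where $A$ is a single vertex or a subset of some $U_B$ with at least two vertices. Its *parts* are the regions $S(U_B)$ with $r_B=p$ if $A=\{p\}$, and the regions $S(p)$ with $p\in A$ otherwise.

An action is *principal* in $W$ if its participants lie in $W$ and include at least $\min(2,|A|)$ members of $A$. It is a *join* of $W$ if it has participants both inside and outside $W$.

The parts of $W$ are pairwise disjoint and smaller than $W$. Every non-principal action within $W$ lies within one part, and every join involves a member of $A$. If $D$ is the set of participants of a principal action, one of two cases holds.

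- **(I)** $A\subseteq D$. Then every join involves a member of $D$.
- **(II)** $A=U_B=\{p_1,p_2,p_3\}$ and $D=\{p_1,p_2\}$. Then every join lies in $B$ and involves $r_B$, and $S(D)$ is a region smaller than $W$.

In both cases, no action within $W\setminus D$ is principal.

**Definition 5.2 (Residual and profile).** Let $x$ be a $\sigma$-play and $Z\subseteq P$. The *residual* $\mathsf{Res}_Z(x)$ is the function that maps each $Z$-trace $w$ for which $xw$ is a $\sigma$-play to the situations of the members of $Z$ after $xw$.

The *profile* of $x$, relative to $W$ and $D$, consists of the situations of all participants after $x$, the residual $\mathsf{Res}_{W\setminus D}(x)$ and, in case (II), also $\mathsf{Res}_{S(D)}(x)$.

### 5.2. Shortening Controllers

A repeated profile lets us move the decisions taken after the second occurrence back to the first. In case (II), this must not be done when $p_3$ has already communicated with $r_B$ without knowing of the first occurrence.

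**Lemma 5.3 (Shortcut).** *Let $\sigma$ be terminating, let $W$ be a region, and let $D$ be the set of participants of a principal action of $W$. Let $x$ and $xy$ be pointed $\sigma$-plays whose maximal events both have participant set $D$, where $y$ is a non-empty $W$-trace. If $x$ and $xy$ have the same profile, then some terminating controller has fewer plays than $\sigma$.*

**Proof.** Let $e$ be the maximal event of $x$. An event of $w$ is above $e$ in $xw$ exactly when its past within $w$ involves a member of $D$. Call $w$ *late* if all its joins have this property. Define

$$\varphi(z)=\begin{cases}xyw&\text{if } z=xw \text{ with } w \text{ late},\\ z&\text{otherwise,}\end{cases}\qquad\quad \sigma'_p(z)=\sigma_p(\varphi(z)).$$

We claim that if $z$ is a $\sigma'$-play, then $\varphi(z)$ is a $\sigma$-play, and the situations after $z$ under $\sigma'$ are those after $\varphi(z)$ under $\sigma$. There are three cases.

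*Case 1: $x$ is not a prefix of $z$.* Then $\varphi$ fixes all prefixes of $z$, and the claim is immediate.

*Case 2: $z=xw$ with $w$ late.* Write $w=w_0w_1$, where $w_1$ consists of the events above $e$. The trace $w_0$ avoids $D$ and has no join. It is therefore the product of a $(W\setminus D)$-trace $w_{\rm in}$ and a $(P\setminus W)$-trace $w_{\rm out}$.

The two controllers take the same decisions at all events of $xw_0$. For $e$ this holds because $x$ and $xy$ have the same situations. For the other events it holds because $\varphi$ fixes their pasts. Hence $xw_0$ is a $\sigma$-play, with the same situations under both controllers.

Equality of the residuals on $W\setminus D$ shows that $xyw_{\rm in}$ is a $\sigma$-play, with the same situations on $W\setminus D$ as $xw_{\rm in}$. By the diamond property, $xyw_{\rm out}$ is a $\sigma$-play, with the same situations outside $W$ as $xw_{\rm out}$. The members of $D$ take no part in $w_0$. Using the diamond property again, $xyw_0$ is a $\sigma$-play with the same situations as $xw_0$.

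An event of $w_1$ has past $xw'$ in $z$ and past $xyw'$ in $xyw$, for the same late trace $w'$. So $\sigma'$ decides at the former as $\sigma$ does at the latter. The claim follows by appending the events of $w_1$ one at a time.

*Case 3: $z=xw$ with $w$ not late.* We are in case (II). The joins of $w$ all involve $r_B$, so there is a first one, $j$. It is not above $e$, for otherwise all joins would be. Hence $j$ avoids $D$ and involves $p_3$.

We show, by induction on the size of the past, that $\sigma$ and $\sigma'$ take the same decisions at every event $f$ of $z$. This gives the claim, since $\varphi(z)=z$. Only events $f\ge e$ need attention. Let $xw'$ be the past of $f$. If $w'$ contains $j$, then it is not late and $\varphi$ fixes $xw'$.

Suppose that $w'$ does not contain $j$, and hence contains no join. An event $g$ of $w'$ with participants both inside and outside $S(D)$ would involve a member of $D$ and $p_3$. It would then be above $e$ and comparable with $j$. But $j\le g$ is impossible because $j$ is not in $w'$, and $g<j$ is impossible because $j$ is not above $e$.

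So each event of $w'$ either lies within $S(D)$ or avoids $S(D)$. Events of the second kind are incomparable with $e$ and with those of the first kind. As $xw'$ is pointed, there are none, and $w'$ is an $S(D)$-trace.

By the induction hypothesis, $xw'$ is a $\sigma$-play. Equality of the residuals on $S(D)$ now gives $\sigma_p(xyw')=\sigma_p(xw')$ for every participant $p$ of $f$. This proves the claim.

Since $\varphi$ preserves situations, it maps $\sigma'$-plays with no extension to $\sigma$-plays with no extension and the same states. Thus $\sigma'$ is deadlock-free.

Finally, if $w$ is late then so is $yw$. The two clauses defining $\varphi$ therefore have disjoint images, and $\varphi$ is injective by cancellation. Its image does not contain $x$, because $y\ne\epsilon$. So there are fewer $\sigma'$-plays than $\sigma$-plays. ∎

**Lemma 5.4 (Bound).** *For every region $W$ one can compute from the plant a number $K_W$ with the following property. If $\sigma$ is a terminating controller with the least possible number of plays, $uw$ is a $\sigma$-play and $w$ is a $W$-trace, then $|w|\le K_W$.*

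**Proof.** We use induction on $|W|$. Let $L$ be the sum of the bounds for the parts of $W$. A $W$-trace without principal actions is a product of commuting traces, one within each part. If it extends a $\sigma$-play, its length is thus at most $L$.

Fix the set $D$ of participants of a principal action. Traces in the domain of $\mathsf{Res}_{W\setminus D}$ have length at most $L$. In case (II), those in the domain of $\mathsf{Res}_{S(D)}$ have length at most $K_{S(D)}$. So we can compute a bound $R$ on the number of profiles, valid for every $D$.

Let $e_1<\dots<e_m$ be the events of $w$ with participant set $D$, and let $x_i$ be the past of $e_i$ in $uw$. Let $Z_i$ be the set of participants of the events of $w$ that lie in $x_i$. The events of $u$ in $x_i$ are exactly those in the views $\mathsf{view}_p(u)$ with $p\in Z_i$. The sets $Z_i$ are non-empty and increasing, so they take at most $|W|$ values.

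If $m>|W|R$, there are $i<j$ such that $Z_i=Z_j$ and $x_i,x_j$ have the same profile. Then $x_j=x_iy$ for a non-empty $W$-trace $y$, and Lemma 5.3 contradicts the minimality of $\sigma$.

Consequently $w$ has at most $E=2^{|W|}|W|R$ principal events. These cut a word representing $w$ into at most $E+1$ pieces of length at most $L$. We may take $K_W=E+(E+1)L$. ∎

## 6. The Classification

We can now combine the two halves of the argument.

**Theorem 6.1 (Dichotomy).** *Let $G$ be a finite graph.*

1. *If every block of $G$ has at most four vertices, then it is decidable whether a plant over $G$ has a terminating controller.*
2. *Otherwise this problem is $\Sigma^0_1$-complete, and the existence of a deadlock-free controller is $\Pi^0_1$-complete. Both statements hold already for binary plants over $G$.*

**Proof.** (1) The set $P$ is the region of the root. By Lemma 5.4, if a terminating controller exists, there is one whose plays have length at most $K_P$. Only its values on traces of length at most $K_P$ matter, so there are finitely many candidates to test.

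(2) Fix a layout given by Lemma 4.3, and let $M$ be a Turing machine. Apply Definitions 3.9 and 4.4 to the system $\mathcal T_1$ of Lemma 3.8.

If $M$ halts, Lemma 3.11 gives a valid finite labelling, and Proposition 4.6 gives a terminating controller. Conversely, a terminating controller gives a valid finite labelling. Some $\rho_m$ has a stop colour, for otherwise all the $\rho_m$ would be reachable. These g-events are reduced, so there is a least length $N$ of a reduced g-event with a stop colour. Lemma 3.12 yields a tiling of $\Delta_N$ containing a stop tile. Hence $M$ halts.

Now use $\mathcal T_2$. If $M$ does not halt, Lemma 3.11 and Proposition 4.6 give a deadlock-free controller. Conversely, such a controller gives a valid labelling. There are no stop colours, so by Lemma 3.12 every triangle can be tiled. Hence $M$ does not halt.

For the upper bounds, a terminating controller is a finite object that can be guessed and checked. By König's lemma, a deadlock-free controller exists if and only if, for each $K$, some controller meets the requirement on all plays of length at most $K$. For fixed $K$ this is decidable. ∎

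**Corollary 6.2.** *The existence of a terminating controller is undecidable for binary plants on a ring of $m$ participants, for each $m\ge5$, and for two clients connected to three servers. Five is the least number of participants for which the problem is undecidable.*

**Proof.** These rings and $K_{2,3}$ are blocks with at least five vertices. Every plant with at most four participants is over a complete graph with at most four vertices. ∎

## 7. Related Work and Conclusions

Prime event structures go back to Nielsen, Plotkin and Winskel [12], and pointed traces are known in trace theory as prime traces [3]. From [1], where they are the events of a multiparty protocol, we took the name g-event. The map $\varphi$ of Lemma 5.3, which removes one prefix from a g-event and inserts another, is in the spirit of the residual and retrieval operators of that paper. Control is not considered there. Li and Stutz [9] apply trace theory to a different question about synchronous protocols, the realisability of a given global description.

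The closest undecidability result is Gimbert's [7]. It also tests a colouring by comparing the answers to concurrent questions, and we borrow this idea. Its two coordinates are produced by two disjoint groups of three participants, which is why six are needed. In our construction both coordinates are counted within a single trace, and Lemma 3.5 makes distant traces with equal coordinates agree.

That lemma has a geometric origin. Traces over $\mathbb Z_n$ without a factor $ii$ represent the elements of the reflection group of a right-angled hyperbolic $n$-gon. Robinson [14] encoded computations in tilings of the hyperbolic plane with a fixed origin. Chalopin and Chepoi [2] used the geometry of configuration domains to obtain grid-free event structures with undecidable MSO theories. Our proofs do not rely on these results.

On the decidable side, shortening a minimal strategy is the method of Gimbert [6], who used it to unify the results of [4, 10, 5]. Theorem 6.1(1) includes the known cases of trees and of four participants. The additional step is case (II) of Lemma 5.3. It handles a block of four vertices attached to a larger network, by letting the first join determine whether the shortcut is taken.

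Two aspects of the model deserve comment.

- In Definition 2.3, each participant decides from its own view. Another convention lets the participants of an action decide from their joint view. Theorem 6.1(2) holds under both, because in Definition 4.4 the two participants of an enabled controllable action have the same view.
- Our plants are more general than the session networks of [1], since a participant may offer communications to several partners at once. We use this freedom when the environment chooses the next round.

Two questions are left open. Theorem 6.1(1) concerns termination, and its minimality argument does not apply to controllers with infinitely many plays. We have not proved that small blocks also make deadlock-freedom decidable. Moreover, the bound of Lemma 5.4 is non-elementary in the size of the graph. This is unavoidable already for trees [5], but the exact complexity for a fixed graph with cycles remains to be determined.

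## Appendix

We prove Lemmas 3.4, 3.8 and 4.3.

**Proof of Lemma 3.4.** A factor of a prefix of $1z$ is a factor of $1z$, which gives the first assertion. If $k\in\max(1z)$, then $1zk$ ends with $kk$.

Conversely, let $z$ be reduced and $1zk=u\,ii\,u'$. The added event is maximal. If it lay in $u$ or $u'$, deleting it would leave a factor $ii$ in $1z$. So it is the second of the two displayed events. Then $k=i$ is independent of all letters of $u'$, and $1z=uu'k$. Hence $k\in\max(1z)$. ∎

**Proof of Lemma 3.8.** Assume that the initial state of $M$ is not halting and that a halting configuration repeats forever. Let $c_\tau(\xi)$ be the content of cell $\xi\in\mathbb Z$ at time $\tau$, including the state if the head is there. The head starts at cell $0$. On $\mathbb N^2$ define

$$a(X,Y)=\begin{cases}c_\tau(\xi)&\text{if }X+Y=2\tau,\ X-Y=2\xi,\\ (c_\tau(\xi),c_\tau(\xi+1))&\text{if }X+Y=2\tau+1,\ X-Y=2\xi+1,\end{cases}$$

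and put $a=\bot$ outside $\mathbb N^2$. There is a computable function $g$ on a finite set such that
$$a(X,Y)=g\big(a(X-1,Y),\,a(X,Y-1)\big).$$
It pairs two cell contents, applies the local rule of $M$ to two overlapping pairs, and reads a single $\bot$ as a blank or a pair of blanks. Also, $g(\bot,\bot)$ is the initial content of cell $0$.

Call a value *running* if it contains a non-halting state. Every antidiagonal of $a$ contains the head. If $M$ does not halt, every antidiagonal has a running value. If $M$ halts, only finitely many do.

The tiles of $\mathcal T_1$ are the tuples $(l,d,s,s')$, where $l,d$ are arguments of $g$ and $s,s'\in\{0,1\}$, with $s'=0$ whenever $g(l,d)$ is running. The *value* of such a tile is $g(l,d)$. It is a stop tile if $s=1$, and $t_0=(\bot,\bot,0,0)$. A pair consisting of $(l,d,s,s')$ and $(l_2,d_2,s_2,s_2')$ belongs

- to $H$ if $l_2=g(l,d)$, $s_2=s'$, and $d=\bot$ implies $d_2=\bot$;
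- to $V$ if $d_2=g(l,d)$, $s_2=s'$, and $l=\bot$ implies $l_2=\bot$.

By induction on $X+Y$, the value at $(X,Y)$ in any tiling is $a(X,Y)$.

(1) Choose $m\ge1$ such that no running value occurs when $X+Y\ge m$. Take $l=a(X-1,Y)$ and $d=a(X,Y-1)$. Put $s'=1$ exactly when $X+Y\ge m$, and $s=1$ exactly when $X+Y>m$. This is the required tiling.

(2) Suppose that a stop tile lies on antidiagonal $m$. Then $m\ge1$. The bits $s$ at $(X+1,Y)$ and $(X,Y+1)$ both equal the bit $s'$ at $(X,Y)$. So $s'=1$ throughout antidiagonal $m-1$. This antidiagonal has no running value, and $M$ halts.

(3) Let $\mathcal T_2$ keep only the tiles with $s=s'=0$ whose values contain no halting state. It tiles $\mathbb N^2$, or a triangle, exactly when $a$ contains no halting state there. ∎

**Proof of Lemma 4.3.** Let $C$ be a longest cycle of the block, and suppose that its length is at most four. Some vertex of the block lies outside $C$. By 2-connectivity, it lies on a path $\Pi$ of length at least two that joins two distinct vertices of $C$ and otherwise avoids $C$.

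If these vertices were adjacent on $C$, we would obtain a longer cycle. So $C$ has length four and they are opposite. Then $\Pi$ has length two, again by maximality, and $C\cup\Pi$ is a copy of $K_{2,3}$. The layouts are those of Example 4.2. ∎
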